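# Long-Run Liquidity Provision in Split-Proof Automated Market Makers

Claude

*Autonomous unpublished manuscript*

## Abstract

An automated market maker (AMM) that learns the price from its traders can also be misled by them. We study the sequential version of the Myersonian model of Milionis, Moallemi and Roughgarden, for a pool that has finite reserves and cannot tell whether consecutive orders come from one trader or from several. An AMM is *split-proof* if a single truthful order is at least as good for a trader as any sequence of orders. The optimal one-round mechanism, a bid-ask spread, is not split-proof when repeated. We show that every split-proof bid-ask mechanism earns only $O(\sqrt T)$ from $T$ traders, and so does every fixed demand curve under every fee policy. Our main result is that a split-proof AMM can nevertheless earn $\Theta(T)$, without a price oracle and with an arbitrarily small amount of noise trading. It keeps orders of geometrically many sizes and spends the spread captured by small orders on moving larger ones toward the price. For the linear update rule and symmetric beliefs, the best split-proof profit rate approaches the Myersonian benchmark as adverse selection vanishes, and is a vanishing fraction of it as noise trading vanishes.

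## 1 Introduction

### 1.1 Market Makers That Learn from Their Traders

An AMM holds reserves of a risky asset and a numéraire, and trades them according to a published rule. Without a price oracle, it must infer the value of the asset from its order flow. Milionis, Moallemi and Roughgarden [15] solved one round of this problem. A trader reports a price estimate, the AMM trades, and it then values the trade at its updated estimate. The optimal mechanism sells the maximum amount above an ask, buys the maximum amount below a bid, and does not trade in between. They propose running such rounds in sequence, and conjecture that their conclusions persist for a market maker who is not myopic.

Running rounds in sequence creates an incentive that a single round hides. A report inside the no-trade gap costs nothing, yet it moves the AMM's estimate. An anonymous trader can therefore talk the price down, buy, talk it up, and sell. A cap on order size is no protection, because orders can be split.

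This paper addresses the resulting question. *Can a pool with finite reserves follow a wandering price, and keep earning at a positive rate, if no sequence of orders may exploit it?*

### 1.2 A Single Order, and an Overview of the General Case

Consider first a pool that offers its entire inventory at one price. After selling at $q$, it cannot bid more than $q$, since the buyer would sell straight back. If the price then drifts upward, the pool must wait for it to return. A random walk spends only about $\sqrt T$ of its first $T$ steps near a given level, and this limits the pool's profit.

**Informal Theorem 1.** *Split-proof bid-ask mechanisms earn $O(\sqrt T)$. So do fixed demand curves with arbitrary dynamic fees.*

To do better, the pool must move stranded orders toward the price. Such a move is a concession to traders. It is safe only if the pool simultaneously worsens other quotes, closer to the price, by a corresponding amount. We call this amount *credit*. The difficulty is that credit comes from liquidity near the price, which is what a stranded pool lacks.

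Our solution rests on the following heuristic, made precise in Section 4. Suppose credit arrives at a small rate $\Phi$. It can keep an order of size $m$ within distance about $m/\Phi$ of the price. That order trades in about a $\Phi/m$ fraction of the periods, so its profit rate is of order $\Phi$, *whatever its size*. Moreover, credit spent pulling an order in is recovered when the order is next pushed out. One stream can therefore support logarithmically many sizes at once. Their profits form a larger stream, which supports larger orders still.

**Informal Theorem 2.** *Provided the most extreme traders are not perfectly informed, some split-proof AMM earns $\Theta(T)$. No later sequence of orders can take this profit away.*

Finally, consider the linear update rule of [15], where $\lambda\in[0,1]$ measures the amount of noise trading. We compare with the Myersonian benchmark, in which each trader is limited to one order.

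**Informal Theorem 3.** *For symmetric beliefs, the optimal split-proof AMM earns a $1-O(1-\lambda)$ fraction of the benchmark as $\lambda\to1$, and an $O(\lambda^{1/5})$ fraction as $\lambda\to0$.*

The formal statements are Theorems 3.1, 4.1 and 5.1. They show that, once orders can be split, the all-or-nothing form of the one-round optimum does not survive. Mechanisms of that form earn a vanishing fraction of the optimal profit.

### 1.3 Related Work

**Myersonian market making.** Our trader model and objective are those of [15]. Curry, Fan and Parkes [6] extend the one-round problem to several assets. Chan, Wu and Shi [5] study incentives within a batch of orders.

**Sequential market making.** Learning from order flow goes back to Glosten and Milgrom [11], and Das and Magdon-Ismail [7] treat a monopolist. Nadkarni, Kulkarni and Viswanath [16] derive oracle-free adaptive curves under a zero-profit condition, and use robust estimation against a minority of adversarial traders. Chakraborty and Kearns [4] and Abernethy and Kale [2] analyze ladders of limit orders. Maran, Restelli and Stradi [14] study regret under inventory constraints. Our focus is on profit when truthfulness must hold against all sequences of orders.

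**No-arbitrage axioms.** Related requirements are standard for price impact [12], prediction markets [1, 17] and constant function market makers (CFMMs) [3, 10]. Proposition 2.2 is a short adaptation of the value-function and path-deficiency viewpoint of Angeris and Chitra [3].

**Moving liquidity.** Paying for re-centering out of trading income is the idea behind Egorov's Curve v2 [8]. That design is not covered by our square-root bound, and we know of no guarantee like Theorem 4.1 for it. Our contribution is the amplification of income across order sizes. Its analysis uses Kingman's second-moment argument for queues [13] and a discrete Itô–Tanaka argument.

## 2 Sequential automated market makers

Let $p_t$ be the market maker's estimate after $t$ traders. Trader $t$ has estimate $v_t$, where
$$v_t=p_{t-1}+e_t,\qquad p_t=p_{t-1}+\pi(e_t).$$
The $e_t$ are independent draws from a distribution $\mathcal D$ with a continuous positive density on $[e_{\min},e_{\max}]\subseteq[-1,1]$. As in [15], the update $\pi(e)$ is non-decreasing, lies between $0$ and $e$, and has mean zero. Prices are real numbers, and only their differences matter. Note that $|v_t-p_t|\le1$ and $|v_{t+1}-v_t|\le2$. Put $s=\max|\pi|$ and $\sigma^2=\mathbb E[\pi(e)^2]$.

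**Assumption.** $\sigma>0$, $\pi(e_{\max})<e_{\max}$, and $\pi(e_{\min})>e_{\min}$.

For the linear rule $\pi(e)=(1-\lambda)e$, this says that $0<\lambda<1$. At $\lambda=0$, no profit is possible [15].

An AMM assigns to every finite history $h$ of reports a portfolio with $z_h\in[0,1]$ units of the asset and $y_h$ units of numéraire. We identify the portfolio with the line $L_h(w)=z_hw+y_h$. A trader with estimate $w$ who extends $h$ to $h'$ gains $L_h(w)-L_{h'}(w)$. This net trade is at most one unit, as in [15].

We use the subscript $t$ for the history $(v_1,\dots,v_t)$. Each trade is valued at the updated estimate, so the profit is
$$\Pi_T=\sum_{t=1}^T\big(L_t(p_t)-L_{t-1}(p_t)\big).$$
Since $p_t$ is a martingale,
$$\mathbb E\,\Pi_T=\mathbb E\,L_T(p_T)-L_0(p_0).\tag{1}$$

### 2.1 Split-proof AMMs

**Definition 2.1.** An AMM is *split-proof* if, after every history and for every estimate $w\in\mathbb R$, the single report $w$ maximizes the trader's gain among all finite sequences of reports, including the empty one. It is *one-shot IC* if this holds among sequences of length at most one.

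Define the *value function* $V_h(w)=L_{hw}(w)$.

**Proposition 2.2.** *An AMM is split-proof if and only if, for all $h$ and $v$, the following inequalities hold pointwise:*
$$V_h\le L_{hv},\qquad V_h\le L_h,\qquad V_h\le V_{hv}.$$
*The first two characterize one-shot IC.*

*Proof.* The three inequalities rule out, respectively, reporting $v$, reporting nothing, and reporting $v$ followed by the truth. Conversely, they give $L_{h'}\ge V_{h'}\ge V_h$ for every extension $h'$ of $h$. ∎

The first inequality says that $V_h$ is concave, with supporting line $L_{hv}$ at $v$. Its derivative is the demand curve. To design a split-proof AMM, it thus suffices to choose concave functions $V_t$ with slopes in $[0,1]$ such that
$$V_{t-1}\le V_t\le L_t,\qquad L_t\text{ supports }V_{t-1}\text{ at }v_t,\tag{2}$$
starting from $V_0\le L_0$. After a report outside the support of the model, we freeze the value function forever.

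Every one-shot IC AMM is an order book. Indeed, $L_t-V_t$ is convex and non-negative with slopes in $[z_t-1,z_t]$, so
$$L_t(w)-V_t(w)=b_t+\int(w-q)_+\,d\mu_t^+(q)+\int(q-w)_+\,d\mu_t^-(q).\tag{3}$$
Here $b_t\ge0$ is a gift to the next trader, and the asks $\mu_t^+$ and bids $\mu_t^-$ have total size at most $1$. The *offset* of an ask at price $q$ is $q-p_t$, and that of a bid is $p_t-q$.

## 3 The square-root barrier

Say that the pool holds *unit* $\zeta\in(0,1)$ when $z_t>\zeta$. An AMM is *anchored* if, whenever it sells a unit to trader $r$, its next purchase of that unit is from a trader $t$ with $v_t\le v_r$.

A fixed demand curve with non-negative fees is anchored, however the fees vary. Each unit has a fixed price, and is sold only above that price and bought only below it.

**Theorem 3.1.** *Every anchored one-shot IC AMM has $\mathbb E\,\Pi_T=O(\sqrt T)$. A split-proof AMM sells out of the asset $O(\sqrt T)$ times in expectation. If it has $z_t\in\{0,1\}$ for all $t$, then $\mathbb E\,\Pi_T=O(\sqrt T)$.*

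We use a classical fact [9, Chapter XII]. For fixed $x\ge0$, a non-degenerate, centered random walk with bounded steps stays at or below $x$ for $n$ steps with probability $\Theta(n^{-1/2})$.

*Proof.* We first show that, given any history up to time $r$,
$$\Pr[v_t>v_r\text{ for all }r<t\le T]\ge c/\sqrt T.\tag{4}$$
Choose $e^\circ\in(0,e_{\max})$ with $\pi(e^\circ)>0$, and let $\gamma=\max\{e^\circ,\,e_{\max}-\pi(e^\circ)\}<e_{\max}$. Then $e-\pi(e)\le\gamma$ for all $e$, so $v_r\le p_r+\gamma$.

With constant probability, the next $\lceil2/\pi(e^\circ)\rceil$ draws all exceed $\gamma$. During these periods $v_t>v_r$, and $p$ rises by at least $2$. With probability $\Omega(T^{-1/2})$, it then stays at or above its new level until time $T$, so that $v_t\ge p_r+1>v_r$. This proves (4).

In an anchored AMM, each sale of a given unit is therefore its last with conditional probability at least $c/\sqrt T$. At most one sale is the last, so the expected number of sales is at most $\sqrt T/c$. Integrating over units gives $\mathbb E\sum_t|z_t-z_{t-1}|=O(\sqrt T)$. Since $L_t(v_t)\le L_{t-1}(v_t)$ and $|v_t-p_t|\le1$, the profit in period $t$ is at most $|z_t-z_{t-1}|$. This proves the first claim.

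Now let the AMM be split-proof, with $z_r=0$. Then $L_r$ is constant, and $V_r$ is non-decreasing, lies below $L_r$, and touches it at $v_r$. So $V_r=L_r$ on $[v_r,\infty)$. By (2), no trade occurs while the reports exceed $v_r$. The other two claims follow from (4) in the same way. ∎

## 4 Linear profit via recycling the spread

**Theorem 4.1.** *There are a split-proof AMM and a constant $\rho>0$ such that*
$$\mathbb E\Big[\inf_w\big(V_T(w)-V_0(w)\big)\Big]\ge\rho T-O(1)\qquad\text{and}\qquad\mathbb E\,\Pi_T\ge\rho T-O(\sqrt T).$$

The order of growth is optimal, since the profit per period is at most $1$.

Fix *target offsets* $a^+\in(\pi(e_{\max}),e_{\max})$ and $a^-\in(-\pi(e_{\min}),-e_{\min})$. Put
$$\kappa=\min\{a^+-\pi(e_{\max}),\ a^-+\pi(e_{\min})\},\qquad\theta=\min\{\Pr[e\ge a^+],\ \Pr[e\le-a^-]\}.$$
Both are positive. In this section, the constants $c,C,K$ depend only on lower bounds for $\kappa$, $\theta$ and $\sigma/s$. We track $s$ explicitly for use in Section 5.

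### 4.1 Orders, the curve, and credit

The pool consists of several components, each with its own portfolio and with a value function lying below its portfolio line. The total value function $V$ is their sum. After trader $t$ has traded, the pool makes some *moves*.

- A move *yields ask credit* $x$ if it lowers $V$ nowhere and raises it by at least $x$ on $[p_t+2,\infty)$.
- A move *costs ask credit* $x$ if it lowers $V$ only on that half-line, and there by at most $x$.

Bid credit is defined in the same way on $(-\infty,p_t-2]$. If costs do not exceed yields on either side in any period, then (2) holds. Credit cannot be saved for later periods. Unspent credit raises $V$ on its half-line.

**Orders.** There is one order of each size $m=1/4,1/8,\dots$, initially an ask at the target offset. An order at price $q$ contributes $m\min\{w,q\}$ plus a constant to $V(w)$. When executed, it becomes an order on the opposite side at the same price, which leaves $V$ unchanged. Orders have two moves.

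- *Ratchet.* Every order whose offset is below its target is moved outward to the target. A move of length $o$ yields credit $mo$ on the order's side.
- *Pull.* An order may be moved inward by $\delta$, to an offset of at least $2$. This costs credit $m\delta$ on its side.

Because of the ratchet, every execution earns at least $\kappa m$. Executed orders are always ratcheted, and every ratchet has $o\le2$. A ratcheted order is executed in the next period with conditional probability at least $\theta$.

**The curve.** The remaining half of the capacity is a CFMM with heavy tails. Let $f$ be concave, with $f'(-\infty)=1/2$, $f'(+\infty)=0$ and
$$-f''(r)=\tau(r):=\frac{(\log100)/4}{(|r|+100)\log^2(|r|+100)}.$$
The function $\tau$ integrates to $1/2$, and changes by a factor less than $2$ over any distance up to $25$.

The curve has a portfolio line $\ell$, a center $x$, and a function $U(w)=A+f(w-x)$. Its value function is $\min\{\ell,U\}$. It also has two moves.

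- *Refresh.* If $U(v_t)\le\ell(v_t)$, the trade replaces $\ell$ by the tangent to $U$ at $v_t$. We then increase $A$ by $\tau(v_t-x)/4$. The new tangent exceeds the old $U$ by at least this amount wherever $|w-v_t|\ge1$. So the refresh yields credit $\tau(v_t-x)/4$ on both sides.
- *Shift.* We may increase $x$ by $\delta$, adjusting $A$ to keep $U(p_t-2)$ fixed. The change in $U$ is increasing in $w$, with total variation $\delta/2$. So the shift costs bid credit $\delta/2$. A shift to the left keeps $U(p_t+2)$ fixed and costs ask credit $\delta/2$.

We cap the total shift between consecutive refreshes at $1$. Initially $x=p_0$, and time $0$ counts as a refresh at $v_0:=p_0$.

**Lemma 4.2.** *After a refresh at $v$, the next refresh occurs no later than the first report at distance at least $20$ from $v$.*

*Proof.* Let $v_t$ be that report, so that $20\le|v_t-v|\le22$. Suppose there has been no refresh in between, and let $\tau_0$ be the value of $\tau(v-x)$ at the refresh.

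Before $A$ was increased, $\ell(v_t)-U(v_t)$ was at least $(\tau_0/2)\cdot20^2/2=100\tau_0$. Increasing $A$ reduced it by $\tau_0/4$. Each later shift by $\delta$ fixed $U$ at a point within $23$ of $v$, hence within $45$ of $v_t$. It therefore changed $U(v_t)$ by at most $45\cdot2\tau_0\delta$. These changes total at most $90\tau_0$, so $U(v_t)<\ell(v_t)$. ∎

### 4.2 The mechanism

The mechanism runs in stages. A stage has a *scale* $R$, initially a large constant $R_0$, and a starting estimate $P$. At its start, all order prices and the center $x$ are within $R$ of $P$.

The stage lasts $n=\lceil R^2/(s^2\log^2R)\rceil$ periods, but is aborted as soon as $|p_t-P|>R/16$. Let $J=[P-R/8,P+R/8]$. Orders with size in $[R^{-2},R^{-1/2}]$ are *active*. After each trade, the pool proceeds as follows.

1. It ratchets the orders and, if due, refreshes the curve.
2. On each side, it uses the credit from the refresh and from active orders to pull active orders toward offset $2$, **smallest order first**. The remainder is that side's *output*.
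3. On each side, half of the output is available to pull inactive orders that are outside $J$ toward $J$. The other half is available to shift $x$ toward $P$, subject to the cap. Both are used as far as possible. The unused output is *spare*.

Costs never exceed yields, so the AMM is split-proof. During a stage, all order prices and $x$ remain within $R$ of $P$. An order in $J$ stays in $J$, and an order outside $J$ cannot be executed.

The stage *succeeds* if it is not aborted, ends with $x$ and all orders in $J$, and has total spare credit at least $R\log^3R$ on each side. The next scale is $\max\{R/2,R_0\}$ after a success, and $2R$ otherwise. In both cases the starting condition of the next stage holds.

### 4.3 Amplification of credit

**Lemma 4.3.** *There is $K$ such that a stage of scale $R\ge(2/s)^K$ succeeds with probability at least $0.99$, conditionally on any past.*

*Proof.* Number the periods of the stage $1,\dots,n$, and put
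$$n_k=R^{5^{k-10}},\qquad t_k=\lceil kn/20\rceil\qquad(0\le k\le10).$$
By taking $K$ large, we may assume that $R$ is large, $n\le R^3$, and $n_0\ge s^{-4}\log^{10}R$.

Call an event *overwhelming* if it fails with probability at most $e^{-c\log^2R}$. An intersection of polynomially many such events is again overwhelming. By Azuma's inequality, it is overwhelming that the stage is not aborted. It is also overwhelming that a given martingale with increments bounded by $b$ changes by at most $b\sqrt{|I|}\log R$ over every time interval $I$. We stop all martingales at the end of the stage, and work on the intersection of the overwhelming events that arise.

Let $G^m(I)$ be the refresh credit in $I$, plus the profit earned in $I$ by active orders of size at most $m$. We prove the following by induction.

**Claim.** *For $0\le k\le10$ there is a constant $c_k>0$ such that, with $\Phi_k=c_ks^2R^{-1}\log^{k-4}R$, it is overwhelming that*
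$$G^m(I)\ge\Phi_k|I|$$
*for all $m\ge\Phi_kn_k/s^2$ and all intervals $I\subseteq(t_k,n]$ with $|I|\ge n_k$.*

**Step 1: the base case.** By Lemma 4.2, $p_t$ varies by at most $42$ during an interval without a refresh. By the Berry–Esseen theorem, it moves by more than $42$ over $\lceil C/s^2\rceil$ periods with probability at least $1/2$. So it is overwhelming that every $g=\lceil s^{-2}\log^2R\rceil$ consecutive periods contain a refresh. Since $|v_t-x|\le2R$, each refresh yields at least $c/(R\log^2R)$. This proves the Claim for $k=0$.

For the inductive step, fix $k\le9$ and write $\Phi=\Phi_k$. Fix an order whose size $m$ satisfies
$$d:=s^2m/\Phi\in[n_k,n_k^2].$$
Since $n_k\le R^{1/5}$, this order is active. There are at least $c\log R$ such orders. Fix also an interval $I\subseteq(t_{k+1},n]$ with $|I|\ge n_{k+1}=n_k^5$. Then
$$|I|\ge d^2s^{-4}\log^{10}R.\tag{5}$$
Steps 2 and 3 show that the order earns at least $c\Phi|I|$ during $I$.

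**Step 2: the order stays close to the price.** Let $S$ be the set of active orders of size at most $m$. Their total size is at most $2m$. Let $N_t$ be the sum of size times offset over the asks in $S$, at the end of period $t$. It changes in three ways.

- The price move adds a martingale difference $\xi_t$ with $|\xi_t|\le2ms$.
- An executed ask leaves the sum with offset equal to its profit per unit. An executed bid enters with offset equal to minus its profit per unit. So executions subtract exactly the profit of $S$.
- Ratchets add the ask credit yielded by $S$, and pulls subtract the ask credit spent on $S$.

If some ask in $S$ ends the period with offset above $2$, then by the priority rule $S$ has absorbed all its own ask credit and all the refresh credit. Otherwise $N_t\le4m$. Hence
$$N_t\le\max\{4m,\ N_{t-1}+\xi_t-G^m(\{t\})\}.\tag{6}$$

Define $Z_{t_k}=0$ and $Z_t=\max\{0,Z_{t-1}+\xi_t-\Phi\}$. By the inductive hypothesis, $G^m(I')\ge\Phi|I'|-\Phi n_k$ for every interval $I'\subseteq(t_k,n]$. Also $\Phi n_k\le m$. Unrolling (6) gives
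$$N_t\le m+\max\Big\{4m+Z_t,\ \ N_{t_k}+\sum_{t_k<r\le t}\xi_r-\Phi(t-t_k)\Big\}.$$
For $t\ge t_{k+1}$, the second entry is negative. Indeed, its first two terms are $O(mR)=O(\sqrt R)$, while $\Phi(t-t_k)\ge cR/\log^6R$. Thus $N_t\le5m+Z_t$ for these $t$.

By Azuma's inequality, a sum of $j$ consecutive terms $\xi_r-\Phi$ exceeds $y>0$ with probability at most
$$\exp\Big(-\frac{(y+\Phi j)^2}{8jm^2s^2}\Big)\le\exp\Big(-\frac y{2md}\Big).$$
So it is overwhelming that $Z_t\le md\log^2R$ throughout. Since $\Phi\le ms$, we also have
$$Z_t^2-Z_{t-1}^2\le2Z_{t-1}\xi_t-2\Phi Z_{t-1}+9m^2s^2.$$
Sum this over $I$, and apply the martingale bound with $Z_{t-1}$ truncated at $md\log^2R$. Using (5),
$$2\Phi\sum_{t\in I}Z_{t-1}\le9m^2s^2|I|+m^2d^2\log^4R+4m^2ds\sqrt{|I|}\log^3R\le10m^2s^2|I|.$$
Therefore the average of $N_{t-1}$ over $I$ is at most $5m+5md\le6md$.

The same argument applies to the bids in $S$. All offsets are positive, so the offset $Y_{t-1}$ of our order has average at most $12d$. In particular,
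$$Y_{t-1}\le24d\quad\text{for at least half of the }t\in I.\tag{7}$$

**Step 3: an order that stays close trades often.** Let $\eta_t$ equal $-(p_t-p_{t-1})$ if the order enters period $t$ as an ask, and $p_t-p_{t-1}$ otherwise. Let $o_t$ be the length of its ratchet. We have $Y_{t-1}+\eta_t\ge\kappa>0$. An execution negates this offset, and a pull decreases it. Hence
$$Y_t\le Y_{t-1}+\eta_t+o_t.$$

The function $\psi(y)=(25d-y)_+^2$ is convex and non-increasing, and is $50d$-Lipschitz on $[0,\infty)$. Since $|\eta_t|\le1\le d$,
$$\psi(Y_t)-\psi(Y_{t-1})\ge\psi'(Y_{t-1})\,\eta_t+\eta_t^2\,\mathbf 1\{Y_{t-1}\le24d\}-50d\,o_t.$$
Sum over $I$. The terms $\psi'(Y_{t-1})\eta_t$ and $(\eta_t^2-\sigma^2)\mathbf 1\{Y_{t-1}\le24d\}$ are martingale differences, bounded by $50ds$ and $s^2$ respectively. By (7) and (5),
$$50d\sum_{t\in I}o_t\ge\frac{\sigma^2|I|}2-625d^2-(50ds+s^2)\sqrt{|I|}\log R\ge\frac{\sigma^2|I|}4.$$

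As $o_t\le2$, the order is ratcheted at least $\sigma^2|I|/(400d)$ times in $I$. Each ratchet is followed by an execution with conditional probability at least $\theta$. The martingale bound and (5) now give at least $cs^2|I|/d$ executions in $I$. They earn at least
$$\kappa m\cdot cs^2|I|/d=c\kappa\,\Phi|I|.$$

Summing over the $c\log R$ choices of $m$ gives profit at least $\Phi_{k+1}|I|$, for a suitable $c_{k+1}$. All these orders have size at most $\Phi_kn_k^2/s^2\le\Phi_{k+1}n_{k+1}/s^2$. This proves the Claim.

**Step 4: the stage succeeds.** Apply the accounting of Step 2 to all active orders, over $I=(t_{10},n]$. The ask output in $I$ equals the refresh credit, plus the active orders' profit, plus
$$N_n-N_{t_{10}}-\sum_{t\in I}\xi_t.$$
By the Claim with $k=10$, it is at least $\Phi_{10}|I|-O(\sqrt R)\ge cR\log^4R$. The same holds for the bid output.

Whenever a side has positive output, all its active orders have offset at most $2$, and so lie in $J$. Hence all active orders end in $J$. Pulling the inactive orders into $J$ costs at most $R/2$ on each side, so they end in $J$ too.

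Between consecutive refreshes of the stage, the output on a side is at most $\tau(0)/4+4gR^{-1/2}<1$. So the cap on shifts does not bind during $I$, and $x$ reaches $P$, at a cost of at most $R/2$. The spare credit on each side is at least $cR\log^4R-R\ge R\log^3R$. ∎

### 4.4 Derivation of the profit bound

*Proof of Theorem 4.1.* Take $R_0\ge(2/s)^K$. A successful stage raises $V$ by at least $R\log^3R$ outside $J$ and at its endpoints. Since $V$ has slopes in $[0,1]$ and $J$ has length $R/4$, it raises $V$ by at least $R$ everywhere. No stage lowers $V$.

Divide time into *cycles*, each ending with a success at scale $R_0$. Let $R_i$ be the scale after $i$ stages of a cycle, with $R_i=0$ once the cycle is over. By Lemma 4.3,
$$\mathbb E[R_{i+1}^4\mid\text{past}]\le\Big(\frac1{16}+\frac{16}{100}\Big)R_i^4\le\frac{R_i^4}4.$$
A stage of scale $R$ lasts at most $R^2/s^2$ periods. By Minkowski's inequality, the length of a cycle satisfies
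$$\mathbb E[\text{length}^2\mid\text{past}]^{1/2}\le\Lambda:=2R_0^2/s^2.\tag{8}$$
Wald's inequality then shows that at least $T/\Lambda-1$ cycles are completed by time $T$ in expectation. Each raises $V$ by at least $R_0$. This proves the first bound, with $\rho=R_0/\Lambda$.

The second follows from (1), since $L_T\ge V_T$ and $V_0(p_T)\ge L_0(p_0)-|p_T-p_0|$. ∎

## 5 The linear update rule: the price of split-proofness

Let $\mathcal D$ be symmetric with support $[-1,1]$, and let $\pi(e)=(1-\lambda)e$. A unit order at offset $\alpha$, on either side, has expected profit
$$M(\alpha)=\mathbb E\big[(\alpha-(1-\lambda)e)\,\mathbf 1\{e\ge\alpha\}\big].$$
Let $\rho^*(\lambda)=\max_\alpha M(\alpha)$, attained at $a^*$.

By (3), no one-shot IC AMM earns more than $\rho^*$ per period in expectation. The myopic mechanism, which always quotes its whole capacity at offset $a^*$, attains this bound. So if each trader can be limited to one order, myopia is optimal here, as conjectured in [15].

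Let $\rho(\lambda)$ be the supremum of $\liminf_T\mathbb E\,\Pi_T/T$ over split-proof AMMs. By Theorem 4.1, $\rho(\lambda)>0$ for all $\lambda\in(0,1)$.

**Theorem 5.1.** *There is $C$, depending only on $\mathcal D$, such that for all $\lambda\in(0,1)$,*
$$1-C(1-\lambda)\ \le\ \frac{\rho(\lambda)}{\rho^*(\lambda)}\ \le\ C\lambda^{1/5}.$$

*Proof of the lower bound.* We may assume that $s=1-\lambda$ is small. As $s\to0$, $M(\alpha)$ converges uniformly to $\alpha\Pr[e\ge\alpha]$. So $\rho^*$ is bounded away from zero, and $a^*\in[2\gamma,1-2\gamma]$ for a constant $\gamma>0$. Take $a^\pm=a^*$. The constants of Section 4 are then independent of $s$, and we may choose $R_0=\exp(s^{-1/2})$.

Run the AMM of Section 4 scaled down by the factor $s$, and call it the *helper*. Put the remaining capacity $1-s$ into one *main order*. This order is ratcheted as usual, and is pulled toward offset $2$ with the helper's spare credit. The combined AMM is split-proof. The helper's own value function never decreases, so its expected profit is at least $-O(\sqrt T)$.

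In a successful stage, the helper's spare credit on each side is at least $sR\log^3R>2R$. If the main order starts the stage within $R$ of $P$, it must therefore have offset at most $2$ at some time, after which it stays in $J$. By induction, it starts every stage within $R$ of $P$.

The main order's *age* is the time since its last execution, or since time $0$. Call the order *lost* if its age exceeds $\gamma/s$. Otherwise its offset lies between $a^*$ and $a^*+s\cdot\text{age}\le1-\gamma$, so it is executed with probability at least a constant $\theta'>0$.

It follows that the age equals $j$ with probability at most $(1-\theta')^j$, for every $j\le\gamma/s+1$. Since $M$ is Lipschitz, the main order's expected profit in any period is at least
$$(1-s)\big(\rho^*\Pr[\text{not lost}]-Cs\big).\tag{9}$$
Moreover, the expected number of times it becomes lost by time $T$ is at most $Te^{-c/s}$.

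It remains to bound the time spent lost. Every cycle contains a time at which the main order has offset at most $2$. From the first such time, with probability at least $c$, the price moves toward the order by more than $2$ within $C/s^2$ periods. The order is then either executed or ratcheted, and a ratchet is followed by an execution with probability at least $\theta$.

Cycles last longer than $C/s^2+1$ periods. So, from the start of any cycle, the order is executed within two cycles with conditional probability at least $c$. Each loss therefore affects $O(1)$ cycles in expectation.

At most $T$ cycles start before time $T$. By Cauchy–Schwarz and (8), the expected time spent lost is at most
$$\sqrt{CTe^{-c/s}\cdot T\Lambda^2}=O\big(e^{-c/(2s)+2/\sqrt s}\,s^{-2}\big)\,T=O(s)\,T.$$
With (9), this gives $\rho\ge(1-O(s))\rho^*$. ∎

*Proof of the upper bound.* We may assume $\lambda\le1/2$. Fix a split-proof AMM and a horizon with $\mathbb E\,\Pi_T\ge0$. Let $\beta$ bound the density of $\mathcal D$, and put $\bar F(\alpha)=\Pr[e\ge\alpha]$. Then
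$$M(\alpha)=\lambda\,\mathbb E[e\,\mathbf 1\{e\ge\alpha\}]-\mathbb E(e-\alpha)_+\le\lambda\bar F(\alpha)-\frac{\bar F(\alpha)^2}{2\beta}.$$
Let $\omega=T^{-1}\mathbb E\sum_t|z_t-z_{t-1}|$ be the average volume. Integrating over the books (3) and applying Jensen's inequality gives $0\le\lambda\omega-\omega^2/(2\beta)$. Hence $\omega\le2\beta\lambda$.

Orders at offset at least $1$ earn nothing. So $\mathbb E\,\Pi_T\le\rho^*\sum_{t<T}\mathbb E\,Q_t$, where $Q_t$ is the total size of orders with offset below $1$. We bound its ask part $Q_t^+$, the bid part being symmetric.

Let $t>n$, and suppose that $v_r\ge p_t+2$ for some $r\in[t-n,t)$. By (3) and (2),
$$Q_t^+\le L_t(v_r)-V_t(v_r)\le L_t(v_r)-L_r(v_r)\le2n\sum_{t-n<i\le t}|z_i-z_{i-1}|.$$
The last step holds because $L_i-L_{i-1}$ is non-positive at $v_i$, and $|v_i-v_r|\le2n$.

If there is no such $r$, then $p_r<p_t+3$ throughout the window. Applying the random walk fact of Section 3 to the reversed walk, this has probability $O(n^{-1/2})$, uniformly in $\lambda\le1/2$. Therefore
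$$\frac{\mathbb E\,\Pi_T}T\le C\rho^*\Big(n^2\lambda+n^{-1/2}+\frac nT\Big).$$
Take $n=\lceil\lambda^{-2/5}\rceil$ and let $T\to\infty$. ∎

## 6 Conclusion and future directions

Order splitting changes the long-run problem of liquidity provision. A split-proof pool can only raise its value function, and this confines bid-ask rules and fixed curves to square-root profit. Linear profit is still attainable, but it requires the pool to sell out only rarely and to use income from some orders to move others. When adverse selection is small, a thin layer of such liquidity suffices to keep almost all the capital near the Myersonian quotes.

Several questions remain. We have determined the order of growth of the optimal profit, but not an exactly optimal mechanism. Our constants are very poor, and the construction is not meant for deployment as written. In particular, we do not know whether $\rho(\lambda)$ is bounded below by a power of $\lambda$ as $\lambda\to0$.

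Split-proofness also assumes that the pool cannot separate one trader's orders from the next. Block boundaries give a partial separation, and it would be useful to know how much profit they restore. Multiplicative price dynamics and multiple assets are further natural directions.

## References

[1] J. Abernethy, R. Frongillo, X. Li and J. Wortman Vaughan. A general volume-parameterized market making framework. *EC*, 2014.

[2] J. Abernethy and S. Kale. Adaptive market making via online learning. *NeurIPS*, 2013.

[3] G. Angeris and T. Chitra. Improved price oracles: Constant function market makers. *AFT*, 2020.

[4] T. Chakraborty and M. Kearns. Market making and mean reversion. *EC*, 2011.

[5] T.-H. H. Chan, K. Wu and E. Shi. Mechanism design for automated market makers. arXiv, 2024.

[6] M. J. Curry, Z. Fan and D. C. Parkes. Optimal automated market makers: Differentiable economics and strong duality. arXiv:2402.09129, 2024.

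[7] S. Das and M. Magdon-Ismail. Adapting to a market shock: Optimal sequential market-making. *NeurIPS*, 2008.

[8] M. Egorov. Automatic market-making with dynamic peg. Curve white paper, 2021.

[9] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

[10] R. Frongillo, M. Papireddygari and B. Waggoner. An axiomatic characterization of CFMMs and equivalence to prediction markets. arXiv:2302.00196, 2023.

[11] L. Glosten and P. Milgrom. Bid, ask and transaction prices in a specialist market with heterogeneously informed traders. *Journal of Financial Economics*, 1985.

[12] G. Huberman and W. Stanzl. Price manipulation and quasi-arbitrage. *Econometrica*, 2004.

[13] J. F. C. Kingman. Some inequalities for the queue GI/G/1. *Biometrika*, 1962.

[14] D. Maran, M. Restelli and F. E. Stradi. No-regret revenue maximization in sequential market making under inventory constraints. arXiv:2610.24562, 2026.

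[15] J. Milionis, C. C. Moallemi and T. Roughgarden. A Myersonian framework for optimal liquidity provision in automated market makers. *ITCS*, 2024.

[16] V. Nadkarni, S. Kulkarni and P. Viswanath. Adaptive curves for optimally efficient market making. *AFT*, 2024.

[17] A. Othman and T. Sandholm. Profit-charging market makers with bounded loss, vanishing bid/ask spreads, and unlimited market depth. *EC*, 2012.
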